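\documentclass[reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\def\Ind#1#2{#1\setbox0=\hbox{$#1x$}\kern\wd0\hbox to 0pt{\hss$#1\mid$\hss}
  \lower.9\ht0\hbox to 0pt{\hss$#1\smile$\hss}\kern\wd0}
\def\ind{\mathop{\mathpalette\Ind{}}}
\newcommand{\indbu}{\ind^{\!\!\textnormal{bu}}}
\newcommand{\Mb}{\mathbb{M}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\EM}{\textnormal{EM}}
\newcommand{\res}{{\upharpoonright}}
\DeclareMathOperator{\bdd}{bdd}
\newcommand{\bddu}{\bdd^{\textnormal{u}}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\tp}{tp}

\begin{document}

\title{Total bu-Morley sequences from idempotent coheirs}
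\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Hanson proved that, if there is a sufficiently large Erd\H{o}s cardinal, then any tuple in any theory begins a total $\indbu$-Morley sequence over any set of hyperimaginaries. Here $\indbu$ is bounded ultraimaginary independence. We give a short, self-contained proof that needs no large cardinal, which answers a question of Hanson. The sequence is built in $\omega$ steps from a minimal idempotent in a compact semigroup of coheirs. Full existence for $\indbu$ is obtained along the way.
\end{abstract}

\maketitle

\section*{Introduction}

\noindent One way to say that an indiscernible sequence is generic over a set $A$ is that its past and its future have nothing in common beyond $A$. In a stable theory this characterizes Morley sequences, if what the two halves have in common is measured by the imaginaries algebraic over both. In an arbitrary theory one can ask for much more by measuring with \emph{ultraimaginaries}, the classes of invariant equivalence relations. Following Hanson \cite{Han24}, who built on work of Wagner \cite{Wag15}, write $b \indbu_A c$ when every ultraimaginary bounded over both $Ab$ and $Ac$ is bounded over $A$. An $A$-indiscernible sequence is a \emph{total $\indbu$-Morley sequence} over $A$ if $I \indbu_A J$ whenever $I+J$ has its Ehrenfeucht-Mostowski type over $A$. Hanson showed that these are exactly the sequences based on $A$ in the sense of Shelah \cite{She80}.

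The main theorem of \cite{Han24} (Theorem~4.22 there) says that any $b$ begins a total $\indbu$-Morley sequence over any set $A$ of hyperimaginaries, provided that some cardinal $\lambda$ satisfies $\lambda \to (\omega+1)^{<\omega}_{2^{|Ab|+|T|}}$. An Erd\H{o}s cardinal above $|Ab|+|T|$ suffices. The proof nests three transfinite constructions of indiscernible trees, the innermost of which gives full existence for $\indbu$. It also uses the modeling property for trees, the Erd\H{o}s-Rado theorem, and a characterization of totality that rests on a description of $\indbu$ by Lascar strong automorphisms. Hanson asked whether the conclusion has any set-theoretic strength. He later removed the large cardinal for $k$-ary theories and weakened it for theories with bounded $k$-splitting \cite{Han25}. Watson \cite{Wat26} then removed it for the latter class as well. Both of these arguments start from the trees of \cite{Han24}.

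We prove the theorem for all theories in ZFC (Theorem~\ref{thm:main}), with none of this machinery. The idea is to build an $A$-indiscernible sequence of \emph{models} $(M_i)_{i<\omega}$ such that
\begin{itemize}
\item $\tp(M_{>i}/M_{\leq i})$ is finitely satisfiable in $M_i$ for each $i$, and
\item $M_0 \indbu_A M_1$.
\end{itemize}
The first condition is a kind of Markov property. It implies that anything bounded over both sides of a cut is bounded over each term inserted into the cut. So if we insert two terms, the second condition gives totality. To arrange the first condition, we let each $M_{i+1}$ realize a coheir over $M_i$, using the same coheir (up to conjugation) at every step. Such steps can be composed, and they form a compact semigroup. If the step is idempotent, the sequence is indiscernible. If it lies in a minimal right ideal, the second condition holds, and this also reproves full existence (Corollary~\ref{cor:full}).

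The tools have earlier sources. For $A=\varnothing$, the semigroup is, up to conventions, the one that arises from Hrushovski's work \cite[Prop.~3.14]{Hru19} and is studied by Gannon, Hoffmann, and Krupi\'nski \cite{GHK25}. The use of minimal ideals and idempotents in model theory goes back to Newelski \cite{New09}. Getting a homogeneous sequence from an idempotent is the idea of the Galvin-Glazer proof of Hindman's theorem (see \cite{HS12}). Lemma~\ref{lem:models} is essentially in \cite[Sec.~1]{Han24}, with a similar proof. Lemma~\ref{lem:coheir} is a special case of Hanson's result that non-dividing implies $\indbu$. He deduces that result from full existence, so we give a direct argument. No result of these papers is assumed below.

\section{Ultraimaginaries}

\noindent Let $T$ be a complete theory, and let $\Mb \models T$ be $\kappa$-saturated and strongly $\kappa$-homogeneous for a large strong limit cardinal $\kappa$. \emph{Small} means of size less than $\kappa$. Tuples, sequences, and parameter sets are small. A \emph{model} is a small elementary substructure of $\Mb$, which we identify with an enumeration of it.

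\begin{defn}
  An \emph{ultraimaginary} is the class $d_E$ of a tuple $d$ under an $\Aut(\Mb)$-invariant equivalence relation $E$. It is a \emph{hyperimaginary} if $E$ is type-definable. For a set $B$ of ultraimaginaries (which may include real elements), $\Aut(\Mb/B)$ is the pointwise stabilizer of $B$, and $\equiv_B$ is conjugacy under this group. We let $\bddu(B)$ be the collection of ultraimaginaries whose orbit under $\Aut(\Mb/B)$ is small.
\end{defn}

We use the following standard facts about a model $M$. Every type over $M$ is finitely satisfiable in $M$. Every type that is finitely satisfiable in $M$ extends to a complete global type that is finitely satisfiable in $M$, which we call an \emph{$M$-coheir}. The $M$-coheirs are $\Aut(\Mb/M)$-invariant and form a closed set of global types.\footnote{All of our proofs also apply in continuous logic. In the definition of finite satisfiability and in the arguments that use it, read `formula' as `open condition $\varphi<\varepsilon$.'}

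\begin{lem}\label{lem:models}
  Let $e = d_E$ be an ultraimaginary.
  \begin{enumerate}[(1)]
  \item If $M$ is a model and $e \in \bddu(M)$, then $\Aut(\Mb/M)$ fixes $e$.
  \item For any $B$, the set of $\Aut(\Mb)$-conjugates of $e$ lying in $\bddu(B)$ is small.
  \end{enumerate}
\end{lem}
\begin{proof}
  (1) Let $d' \equiv_M d$, and let $p$ be an $M$-coheir extending $\tp(d/M)$. Take a small cardinal $\lambda$ greater than the size of the orbit of $e$ over $M$, and choose $d_i \models p \res Mdd'd_{<i}$ for $i<\lambda$. Then $E(d_i,d_j)$ holds for some $i<j$. By invariance of $p$, we have $dd_0 \equiv_M d_id_j \equiv_M d'd_0$. Hence $d$ and $d'$ are both $E$-equivalent to $d_0$.

  (2) Let $M$ be a model containing a representative of each element of $B$. By (1), any $E$-class in $\bddu(B) \subseteq \bddu(M)$ is determined by the type over $M$ of any one of its members. The set of such types is small.
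\end{proof}

\section{Bounded ultraimaginary independence}

\begin{defn}
  The relation $b \indbu_A c$ holds if $\bddu(Ab) \cap \bddu(Ac) = \bddu(A)$.
\end{defn}

The inclusion $\supseteq$ is automatic, and the relation is clearly invariant under automorphisms. We need one source of independent pairs.

\begin{lem}\label{lem:coheir}
  Let $M$ be a model and $b,c$ real tuples. If $\tp(c/Mb)$ is finitely satisfiable in $M$, then $b \indbu_M c$.
\end{lem}
\begin{proof}
  Let $p$ be an $M$-coheir extending $\tp(c/Mb)$. There is a model $N \supseteq Mb$ with $c \models p \res N$: realize $p$ over any model containing $Mb$, and then move the realization to $c$ by an automorphism fixing $Mb$.

  Fix $e \in \bddu(Mb) \cap \bddu(Mc)$. By Lemma~\ref{lem:models}(1), $\Aut(\Mb/N)$ fixes $e$, so $e \in \bddu(Mc')$ for every $c' \models p \res N$. By Lemma~\ref{lem:models}(2), the number $\mu$ of conjugates of $e$ in $\bddu(Mc)$ is small.

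  Suppose that there are $\sigma_i \in \Aut(\Mb/M)$, for $i<\mu^+$, with the $\sigma_i e$ pairwise distinct. Let $c^\ast \models p \res \bigcup_i \sigma_i N$. For each $i$ we have $\sigma_i^{-1} c^\ast \models p \res N$, and therefore $\sigma_i e \in \bddu(Mc^\ast)$. Since $c^\ast \equiv_M c$, this contradicts the definition of $\mu$. Thus $e \in \bddu(M)$.
\end{proof}

\section{Full existence}\label{sec:full}

\noindent Fix a set $A$ of hyperimaginaries and a model $M$ containing a representative of each element of $A$. A \emph{copy} is a tuple $N \equiv_A M$. Each copy is again a model containing representatives for $A$, so an automorphism that fixes a copy pointwise also fixes $A$.

The set of copies is defined by a partial type $\pi(x)$ over $M$. This type says that $x \equiv M$ and that each of the chosen representatives in $M$ is equivalent to the corresponding subtuple of $x$. By conjugation, the set of copies is also type-definable over any other copy.

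\subsection{A semigroup of coheirs}

\begin{defn}
  Let $\Sc$ be the space of $M$-coheirs extending $\pi(x)$. For $p \in \Sc$ and a copy $N$, let $p_N = \sigma p$, where $\sigma$ is any automorphism taking $M$ to $N$.
\end{defn}

The space $\Sc$ is nonempty, compact, and Hausdorff. Since $p$ is $M$-invariant, $p_N$ does not depend on $\sigma$. It follows that $\tau (p_N) = p_{\tau N}$ for all $\tau \in \Aut(\Mb/A)$. The map $p \mapsto p_N$ is a homeomorphism from $\Sc$ onto the space of $N$-coheirs extending $\pi(x)$, and every realization of $p_N \res N$ is a copy.

We think of $p$ as a way of stepping from one copy to a new one. The product $pq$ will be a $p$-step followed by a $q$-step.

\begin{lem}\label{lem:semigroup}
  There is an associative product on $\Sc$ such that $q \mapsto pq$ is continuous for each $p$ and, for any copy $N$ and any real set $B \supseteq N$,
  \begin{equation}\label{eq:product}
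    K \models p_N \res B \quad\Longrightarrow\quad (pq)_N \res B = q_K \res B. \tag{$\ast$}
  \end{equation}
\end{lem}
\begin{proof}
  Given $B \supseteq M$, choose $K \models p \res B$. The type $q_K \res B$ does not depend on $K$, as any two choices are conjugate over $B$, and hence over $AB$. These types therefore cohere as $B$ grows. Let $pq$ be their union, a global type extending $\pi(x)$. Any formula in $q_K \res B$ has a solution in $K$. It then has one in $M$, because $\tp(K/B)$ is finitely satisfiable in $M$. So $pq \in \Sc$.

  We have \eqref{eq:product} for $N=M$ by definition, and for all $N$ by conjugation. For fixed $p$ and $B$, a single $K$ works for every $q$, so $q \mapsto (pq) \res B$ is continuous. As $B$ is arbitrary, $q \mapsto pq$ is continuous.

  For associativity, fix $B \supseteq M$, and take $K \models p \res B$ and $L \models q_K \res BK$. Then $L \models (pq) \res B$, and $(qr)_K \res BK = r_L \res BK$ by \eqref{eq:product}. Hence
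  \[
    ((pq)r) \res B = r_L \res B = (qr)_K \res B = (p(qr)) \res B. \qedhere
  \]
\end{proof}

The next fact is the classical existence of minimal idempotents (see \cite[Ch.~2]{HS12}). We include the usual proof.

\begin{fact}[Ellis, Numakura]\label{fact:idempotent}
  There is $u \in \Sc$ such that $uu=u$ and, for every $q \in \Sc$, there is $r \in \Sc$ with $uqr = u$.
\end{fact}
\begin{proof}
  By compactness and Zorn's lemma, there is a minimal nonempty closed $R \subseteq \Sc$ with $R\Sc \subseteq R$, and there is a minimal nonempty closed subsemigroup $H \subseteq R$. Pick $u \in H$. As $uH$ is a closed subsemigroup of $H$, it equals $H$. Thus the closed subsemigroup $\{h \in H : uh = u\}$ is nonempty, so it too equals $H$, and $uu=u$. For any $q$, the set $uq\Sc$ is a closed right ideal contained in $R$. It therefore equals $R$ and contains $u$.
\end{proof}

\subsection{Independent copies}

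\noindent Fix $u$ as in Fact~\ref{fact:idempotent}.

\begin{prop}\label{prop:pair}
  If $N \models u \res M$, then $M \indbu_A N$.
\end{prop}
\begin{proof}
  Let $e \in \bddu(M) \cap \bddu(N)$. We first show that $e \in \bddu(K)$ for every copy $K$.

  Choose $q \in \Sc$ such that $q_N$ extends $\tp(K/N)$, and choose $r \in \Sc$ with $uqr = u$. By Lemma~\ref{lem:models}(1), moving $K$ by an element of $\Aut(\Mb/N)$ does not affect whether $e \in \bddu(K)$. So we may assume that $K \models q_N \res MN$. Let $L \models r_K \res MK$. Applying \eqref{eq:product} twice, we get $K \models (uq) \res M$ and then
  \[
    L \models (uqr) \res M = u \res M.
  \]
  Hence some element of $\Aut(\Mb/M)$ takes $N$ to $L$. It fixes $e$ by Lemma~\ref{lem:models}(1), so $e \in \bddu(M) \cap \bddu(L)$. But $\tp(L/KM)$ is finitely satisfiable in $K$, so $e \in \bddu(K)$ by Lemma~\ref{lem:coheir}.

  Taking $K = \sigma^{-1}M$, we see that $\sigma e \in \bddu(M)$ for every $\sigma \in \Aut(\Mb/A)$. By Lemma~\ref{lem:models}(2), the orbit of $e$ over $A$ is small.
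\end{proof}

\begin{cor}[Full existence, Hanson \cite{Han24}]\label{cor:full}
  If $A$ is a set of hyperimaginaries and $b_E$ and $c_F$ are ultraimaginaries, then some $b'_E \equiv_A b_E$ satisfies $b'_E \indbu_A c_F$.
\end{cor}
\begin{proof}
  Choose $M$ to contain $b$ and $c$ as well. Let $N \models u \res M$, and let $b'$ be the subtuple of $N$ corresponding to $b$. Then $\bddu(Ab'_E) \cap \bddu(Ac_F) \subseteq \bddu(N) \cap \bddu(M) = \bddu(A)$.
\end{proof}

\section{Total \texorpdfstring{$\indbu$}{bu}-Morley sequences}

\noindent We write $I+J$ for concatenation. We write $I \equiv^{\EM}_A J$ if any two finite increasing tuples of the same length, one from $I$ and one from $J$, are conjugate over $A$.

\begin{defn}[Hanson \cite{Han24}]
  An $A$-indiscernible sequence $(b_i)_{i<\omega}$ is a \emph{total $\indbu$-Morley sequence over $A$} if $I+J \equiv^{\EM}_A (b_i)_{i<\omega}$ implies $I \indbu_A J$, whatever the order types of $I$ and $J$.
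\end{defn}

\begin{thm}\label{thm:main}
  Let $T$ be any theory, $A$ a set of hyperimaginaries, and $b$ a possibly infinite tuple of real elements or hyperimaginaries. Then $b$ is the first term of a total $\indbu$-Morley sequence over $A$.
\end{thm}
\begin{proof}
  Let $M$ be a model containing representatives for $A$ and $b$, and let $u$ be as in Section~\ref{sec:full}. Put $M_0 = M$, and recursively choose
  \[
    M_{i+1} \models u_{M_i} \res M_{\leq i}.
  \]

  \vspace{0.5em}
  \noindent \emph{Claim 1.} The sequence $(M_i)_{i<\omega}$ is $A$-indiscernible.
  \vspace{0.25em}

  \noindent \emph{Proof of claim.} We check by induction on $j>i$ that $M_j \models u_{M_i} \res M_{\leq i}$. For $j=i+1$ this is the construction. If it holds for $j$, then \eqref{eq:product} gives
  \[
    M_{j+1} \models u_{M_j} \res M_{\leq i} = (uu)_{M_i} \res M_{\leq i} = u_{M_i} \res M_{\leq i}.
  \]
  Now we show by induction on $n$ that $M_{i_0}\dots M_{i_n} \equiv_A M_0 \dots M_n$ whenever $i_0<\dots<i_n$. For $n=0$ this says that each $M_i$ is a copy. Suppose that $\sigma \in \Aut(\Mb/A)$ takes $M_{i_0}\dots M_{i_n}$ to $M_0\dots M_n$, and let $j>i_n$. By the above, $\sigma M_j \models u_{M_n} \res M_{\leq n}$, so $\sigma M_j \equiv_{AM_{\leq n}} M_{n+1}$. \hfill $\square_{\text{claim}}$

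  \vspace{0.5em}
  \noindent \emph{Claim 2.} For each $i$, $\tp(M_{>i}/M_{\leq i})$ is finitely satisfiable in $M_i$.
  \vspace{0.25em}

  \noindent \emph{Proof of claim.} Suppose that a formula over $M_{\leq i}$ has a solution in $M_i \cup \dots \cup M_{j+1}$, where $j \geq i$. Since $\tp(M_{j+1}/M_{\leq j})$ is finitely satisfiable in $M_j$, we can replace the coordinates in $M_{j+1}$ to get a solution in $M_i \cup \dots \cup M_j$. Repeating this gives a solution in $M_i$. \hfill $\square_{\text{claim}}$

  \vspace{0.5em}
  For a copy $N$, let $b^N$ be the image of $b$ under any automorphism taking $M$ to $N$. Put $b_i = b^{M_i}$. Then $b_0 = b$, and $(b_i)_{i<\omega}$ is $A$-indiscernible by Claim~1.

  Suppose that $I+J \equiv^{\EM}_A (b_i)_{i<\omega}$. By Claim~1 and compactness, there is a sequence of copies
  \[
    I^\ast + (N_0,N_1) + J^\ast \equiv^{\EM}_A (M_i)_{i<\omega}
  \]
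  with $I^\ast$ and $J^\ast$ indexed by the same orders as $I$ and $J$. Replacing each term $N$ of $I^\ast+J^\ast$ by $b^N$ gives a sequence with the same index order and the same EM-type over $A$ as $I+J$. By compactness the two are conjugate over $A$, so we may assume that they are equal.

  Finite satisfiability is checked one formula at a time, so Claim~2 carries over to the new sequence. In particular, for $k=0,1$, the type $\tp(J^\ast/N_kI^\ast)$ is finitely satisfiable in $N_k$. Lemma~\ref{lem:coheir} now gives
  \[
    \bddu(AI) \cap \bddu(AJ) \subseteq \bddu(N_kI^\ast) \cap \bddu(N_kJ^\ast) = \bddu(N_k)
  \]
  for both values of $k$. Since $N_0N_1 \equiv_A M_0M_1$, Proposition~\ref{prop:pair} gives $\bddu(N_0) \cap \bddu(N_1) = \bddu(A)$. Therefore $I \indbu_A J$.
\end{proof}

The assumption that $A$ consists of hyperimaginaries is what makes $\Sc$ compact. It cannot be dropped from Corollary~\ref{cor:full} or Theorem~\ref{thm:main}. In the theory of an infinite set, let $a = (a_n)_{n<\omega}$ have distinct entries, and let $e$ be its class modulo eventual equality. No $a_n$ is bounded over $e$, since transposing $a_n$ with any element outside $a$ fixes $e$. But every $a' \equiv_e a$ shares an entry with $a$, so $a' \indbu_e a$ never holds.

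\begin{thebibliography}{9}

\bibitem{GHK25}
K.~Gannon, D.~M.~Hoffmann, and K.~Krupi\'nski.
\newblock Convolution semigroups for automorphism dynamics.
\newblock arXiv:2507.23503, 2025.

\bibitem{Han24}
J.~E.~Hanson.
\newblock Bounded ultraimaginary independence and its total Morley sequences.
\newblock \emph{Model Theory}, 3(1):39--69, 2024. arXiv:2201.03631.

\bibitem{Han25}
J.~E.~Hanson.
\newblock Indiscernible extraction at small large cardinals from a higher-arity stability notion.
\newblock arXiv:2506.19147, 2025.

\bibitem{HS12}
N.~Hindman and D.~Strauss.
\newblock \emph{Algebra in the Stone-\v{C}ech Compactification}.
\newblock De Gruyter, second edition, 2012.

\bibitem{Hru19}
E.~Hrushovski.
\newblock Definability patterns and their symmetries.
\newblock arXiv:1911.01129, 2019.

\bibitem{New09}
L.~Newelski.
\newblock Topological dynamics of definable group actions.
\newblock \emph{Journal of Symbolic Logic}, 74(1):50--72, 2009.

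\bibitem{She80}
S.~Shelah.
\newblock Simple unstable theories.
\newblock \emph{Annals of Mathematical Logic}, 19(3):177--203, 1980.

\bibitem{Wag15}
F.~O.~Wagner.
\newblock Plus ultra.
\newblock \emph{Journal of Mathematical Logic}, 15(2), 2015. arXiv:1201.1114.

\bibitem{Wat26}
C.~Watson.
\newblock Indiscernible extraction in theories with bounded $k$-splitting.
\newblock arXiv:2610.22002, 2026.

\end{thebibliography}

\end{document}
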